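\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Spectral localizer for non-hermitian systems\\ without a line-gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Sig}{{\rm Sig}}
\newcommand{\Wind}{{\rm Wind}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\par\vspace{.2cm}}

\begin{document}

\maketitle

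\begin{abstract}
For a non-hermitian lattice Hamiltonian with a line-gap, the strong topological index is known to be the half-signature of a spectral localizer. Here the line-gap hypothesis is removed. Given a closed contour of complex energies, the index of the enclosed states is shown to be the winding number of the determinant of the same finite-volume localizer. The contour may be curved, and it may run through Anderson localized spectrum, in which case the Riesz projection need not be bounded. The relation required between the tuning parameter and the radius is asymptotically optimal. The results apply to Chern insulators with dilute complex impurities of arbitrary strength.
\end{abstract}

\section{Overview}
\label{sec-Overview}

The spectral localizer of Loring and Schulz-Baldes \cite{LS1,LS2} is a finite matrix, built from a Hamiltonian and the position operators, whose half-signature equals the strong topological invariant. Cerjan, Koekenbier and Schulz-Baldes \cite{CKS} carried this over to non-hermitian Hamiltonians whose spectrum avoids a straight line. That hypothesis fails in two common situations. Complex bands can be separated from each other without being separated by a line \cite{SZF}, and disorder can fill every gap with localized spectrum. This paper shows that the localizer of \cite{CKS} computes the invariant in both situations.

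\vspace{.2cm}

For selfadjoint Hamiltonians, the theory has meanwhile been extended to local gaps \cite{CS} and to unbounded operators \cite{SB}, and new proofs have been found \cite{Kaa,BSW,vdD}. The work closest to the present one is that of Stoiber \cite{Sto}, who treats selfadjoint Hamiltonians $H$ in a mobility gap by inserting the flattened operator ${\rm sgn}(H)$ and a rescaled Dirac operator into the localizer. The existence of the index is classical in that case \cite{BES}. For non-hermitian $H$ there is no bounded measurable functional calculus, so that the index itself has to be constructed.

\vspace{.2cm}

Let us fix the setting. The dimension $d$ is even and $H$ is a bounded operator on $\Hh=\ell^2(\ZM^d,\CM^L)$. From the position operators $X_j$ and an irreducible selfadjoint Clifford representation $\Gamma_1,\ldots,\Gamma_d$ one forms, for $\kappa>0$,
$$
D\;=\;\sum_{j=1}^d\Gamma_jX_j\;=\;\begin{pmatrix}0&D_0^*\\ D_0&0\end{pmatrix}\;,
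\qquad
L_\kappa(H)\;=\;\begin{pmatrix}-H&\kappa D_0^*\\ \kappa D_0&H^*\end{pmatrix}\;.
$$
Identities on the Clifford factor are suppressed. The compression of $L_\kappa(H)$ to the ball $B_\rho=\{n\in\ZM^d:|n|\leq\rho\}$ is denoted by $L_{\kappa,\rho}(H)$, and $F_0=D_0|D_0|^{-1}$ is the Dirac phase, set equal to $\one$ at the origin. The standing locality assumption is
$$
M\;=\;\|[D,H]\|\;<\;\infty\;.
$$

Theorem~1 of \cite{CKS} reads as follows. Suppose that the entries $H_{nm}=\langle n|H|m\rangle$ are $O(|n-m|^{-\alpha})$ with $\alpha>d+2$, and that $g=\inf_{s\in\RM}\|(H+\imath s)^{-1}\|^{-1}>0$. Let $P$ be the Riesz projection of the left half-plane and $N=\max\{M,\|[|D|,H]\|\}$. If
\begin{equation}
\label{eq-CKS}
\kappa\;\leq\;\frac{g^3}{12\,\|H\|\,N}\;,
\qquad
\rho\;\geq\;\frac{6\,(g+\|\Im m(H)\|)}{\kappa}\;,
\end{equation}
then $|L_{\kappa,\rho}(H+\imath s)|\geq\frac g2$ for all $s\in\RM$, and $\Ind(PF_0P^*|_{\Ran(P)})=\frac12\Sig(L_{\kappa,\rho}(H))$. The signature counts the eigenvalues according to the sign of their real part.

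\vspace{.2cm}

From now on $\gamma$ is any smooth, positively oriented Jordan curve in $\CM$. The signature is replaced by the winding number
$$
W_{\kappa,\rho}(H,\gamma)\;=\;\Wind\big(z\in\gamma\mapsto\det L_{\kappa,\rho}(H-z)\big)\;,
$$
which is defined when the determinant has no zero on $\gamma$. Call $\gamma$ a {\it half-plane contour} if, for some $S>\|H\|$, it consists of the segment $\imath[-S,S]$ and an arc in $\{|z|\geq S,\,\Re e(z)\leq0\}$. For such a contour $W_{\kappa,\rho}(H,\gamma)=\frac12\Sig(L_{\kappa,\rho}(H))$ once $S>\|H\|+\sqrt{\kappa M}$, see Appendix~\ref{sec-Winding}. The first result deals with spectral gaps of arbitrary shape.

\begin{theorem}
\label{theo-Gap}
Let $\gamma$ lie in the resolvent set of $H$, let $P$ be its Riesz projection and set $g=\min_{z\in\gamma}\|(H-z)^{-1}\|^{-1}$. Suppose that some number $b$ satisfies
\begin{equation}
\label{eq-Hyp}
\sqrt{\frac{\kappa M}{2}}\;<\;b\;\leq\;\kappa\rho\;,
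\qquad
b+\frac{3M}{\rho}\;\leq\;g\,\Big(1-\frac{b^2}{\kappa^2\rho^2}\Big)^2\;.
\end{equation}
Then $|L_{\kappa,\rho}(H-z)|\geq b-\frac{\kappa M}{2b}>0$ for all $z\in\gamma$, and
$$
\Ind\big(PF_0P^*|_{\Ran(P)}\big)\;=\;W_{\kappa,\rho}(H,\gamma)\;.
$$
This covers every $\kappa<2g^2/M$ if $\rho$ is large enough. For
\begin{equation}
\label{eq-Simple}
\kappa\;\leq\;\frac{g^2}{4M}\;,\qquad\rho\;\geq\;\frac{4g}{\kappa}\;,
\end{equation}
one can take $b=\frac7{10}\,g$, and then the lower bound exceeds $\frac g2$.
\end{theorem}

Next let $\gamma$ meet the spectrum. If the states there are localized, the Green function is large only on isolated resonant clusters of sites. The following definition expresses this by collapsing each cluster to a point. A {\it cell map} is a map $\varphi:\ZM^d\to\ZM^d$ with $\varphi(n)=n+o(|n|)$. Its fibers are finite and are called cells. For any $x:\ZM^d\to\RM^d$ and any matrix $A=(A_{nm})_{n,m\in\ZM^d}$ with entries in $\CM^{L\times L}$, bounded or not, set
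$$
D^x\;=\;\sum_{j=1}^d\Gamma_j\,x_j(X)\;,\qquad\|A\|_x\;=\;\|[D^x,A]\|\;\in\;[0,\infty]\;,
$$
the commutator being taken entrywise. Let $\Mm_\varphi$ be the space of matrices with $\|A\|_\varphi<\infty$, equipped with the seminorms $\|A\|_\varphi$ and $\|A_{nm}\|$. No bound is imposed on the entries within the cells. All rows and columns are nevertheless square-summable (Lemma~\ref{lem-Cells}), so that the product of two such matrices is defined entrywise.

\begin{definition}
\label{def-Mob}
The curve $\gamma$ is a {\rm mobility gap} of $H$ if there is a cell map $\varphi$ with $H\in\Mm_\varphi$ such that, for all $z\in\gamma$, the matrix $z-H$ has a two-sided inverse $R(z)\in\Mm_\varphi$ which is H\"older continuous in $z$ for each of the seminorms.
\end{definition}

Let then $P=\oint_\gamma\frac{dz}{2\pi\imath}R(z)$, and let $Q$ be the orthogonal projection onto the closed span of the columns of $P$. Neither depends on $\varphi$, because two inverses with square-summable rows and columns satisfy $R=R(z-H)R'=R'$. The main result is the following.

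\begin{theorem}
\label{theo-Mob}
Let $\gamma$ be a mobility gap of $H$. Then $[F_0,Q]$ is compact, so that $\Ind_\gamma(H)=\Ind(QF_0Q+\one-Q)$ is defined. For every $c>\frac M2$ there is a $\kappa_0>0$ such that, whenever
\begin{equation}
\label{eq-Range}
\kappa\;\leq\;\kappa_0\qquad\mbox{and}\qquad\kappa\rho^2\;\geq\;c\;,
\end{equation}
the matrix $L_{\kappa,\rho}(H-z)$ is invertible for all $z\in\gamma$ and
\begin{equation}
\label{eq-Main}
\Ind_\gamma(H)\;=\;W_{\kappa,\rho}(H,\gamma)\;.
\end{equation}
For a half-plane contour, $\kappa_0$ can be chosen such that this equals $\frac12\Sig(L_{\kappa,\rho}(H))$.
\end{theorem}

Definition~\ref{def-Mob} follows from estimates of the usual type in localization theory. Let $H=H_0+V$, where $H_0$ is deterministic, bounded and of finite range, and $V$ is an on-site potential with independent and uniformly bounded random entries $V_n\in\CM^{L\times L}$. For a cube $\Lambda=\Lambda_\ell(n)=\{m:|m-n|_\infty\leq\ell\}$ with integer $\ell\geq1$ and indicator function $\one_\Lambda$, set
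$$
H^\Lambda\;=\;H_1+\one_\Lambda(H-H_1)\one_\Lambda\;,\qquad R^\Lambda(z)\;=\;(z-H^\Lambda)^{-1}\;.
$$
Here $H_1$ is any fixed bounded operator of finite range. A scalar $H_1$ gives Dirichlet boundary conditions, while $H_1=H_0$ switches off the disorder outside of $\Lambda$.

\begin{theorem}
\label{theo-Random}
Suppose that there are $\tau\in(0,1]$ and $\mu,C_0>0$ such that
\begin{equation}
\label{eq-Loc}
\EM\,\sup_{z'\in\gamma}\|R^\Lambda(z')\|^\tau\,\leq\,C_0\,\ell^{C_0}\,,
\qquad
\EM\big(\|R^\Lambda(z)_{nm}\|^\tau+\|R^\Lambda(z)_{mn}\|^\tau\big)\,\leq\,C_0\,e^{-\mu|n-m|}
\end{equation}
for all $\Lambda=\Lambda_\ell(n)$, $m\in\Lambda$ and $z\in\gamma$. Then the following holds.
\begin{itemize}
\item[{\rm(i)}] Almost surely, $\gamma$ is a mobility gap of $H$ and $\Ind_\gamma(H)$ equals a non-random integer.
\item[{\rm(ii)}] Let $M_0\geq M$ be deterministic and $c>\frac{M_0}{2}$. There is a $C$ such that, for each $\kappa_0>0$, with probability at least $1-C\kappa_0^{\tau/4}$ the equality \eqref{eq-Main} holds on the whole range \eqref{eq-Range}.
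\item[{\rm(iii)}] The integer in {\rm(i)} is constant along any path of such models for which the ranges, the norm bounds and the constants in \eqref{eq-Loc} are uniform, and the laws of the finite-volume compressions of $H$ vary weakly continuously.
\end{itemize}
\end{theorem}

Some remarks are in order. First, Theorem~\ref{theo-Gap} contains the theorem of \cite{CKS}. Indeed, for a line-gap one has $g\leq\|H\|$, so that \eqref{eq-CKS} implies \eqref{eq-Simple}, and all large half-plane contours have the same $g$ as the imaginary axis. The quantities $\|H\|$, $\|\Im m(H)\|$ and $\|[|D|,H]\|$ have dropped out of the hypotheses. Second, every isolated part of the spectrum is bounded by finitely many Jordan curves and the index pairing is additive. A sum of winding numbers therefore gives the index of every Riesz projection of $H$. Third, the mobility gap enters \eqref{eq-Range} only through $\kappa_0$, which is given in \eqref{eq-Kappa0}. The threshold $\frac M2$ does not depend on the localization length. Neither it nor the threshold $2g^2/M$ can be improved, see Section~\ref{sec-Examples}; no optimality is claimed for the other constants. Finally, the second bound in \eqref{eq-Loc} is the fractional moment condition of Aizenman and Molchanov \cite{AM}. The first is a Wegner estimate for the whole curve, which keeps eigenvalues off $\gamma$.

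\section{Examples}
\label{sec-Examples}

Let $Q(k)$ be a smooth Bloch projection with non-zero strong Chern number. The periodic Hamiltonian $H(k)=e^{\imath k_1}(\one-Q(k))$ has spectrum $\{0\}\cup\{|z|=1\}$. No line separates its two bands, but Theorem~\ref{theo-Gap} applies to the circle $|z|=\frac12$. For a second elementary example, let $H$ act on-site with
$$
H_{nn}\;=\;\begin{pmatrix}-\eps_n&1\\0&\eps_n\end{pmatrix}\;,\qquad 0<\eps_n\to0\;.
$$
A half-plane contour is a mobility gap with $\varphi=\id$, and $P_{nn}=\frac12(\one-H_{nn}/\eps_n)$. Thus $P$ can be unbounded in Theorem~\ref{theo-Mob}. The main application is to disordered topological insulators, and is proved in Section~\ref{sec-Random}.

\begin{proposition}
\label{prop-Impurity}
Let $H_0$ be bounded and of finite range, let $\|(H_0-z)^{-1}\|\leq g^{-1}$ on $\gamma$, and let $v_0\geq g$. Let $V$ be diagonal in the sites and orbitals, with i.i.d.\ entries in $\{v\in\CM:|v|\leq v_0\}$. Suppose that on $\{|v|>\frac g2\}$ their law has a planar Lebesgue density bounded by $p$. If $p$ is below a positive threshold depending only on $H_0$, $\gamma$, $g$ and $v_0$, then \eqref{eq-Loc} holds with $H_1=H_0$, and $\Ind_\gamma(H_0+V)=\Ind_\gamma(H_0)$ almost surely.
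\end{proposition}

Take for $H_0$ a periodic Chern insulator, let $v_0>\|H_0\|+\max_\gamma|z|$, and let the support of the law be the full disc. Almost surely, $V$ is close to any given constant of modulus at most $v_0$ on arbitrarily large cubes. By Weyl sequences, the spectrum of $H_0+V$ then contains a disc which contains $\gamma$. No gap is left along the contour, and yet the localizer returns the non-zero Chern number.

\vspace{.2cm}

Let us now turn to the two thresholds. Take $L=1$ and suppose that the compression of $H$ to $B_\rho$ has the direct summand $t(|n\rangle\langle-n|+|{-n}\rangle\langle n|)$ with $t=\kappa|n|>0$. For any spinor $e\neq0$, the vector with components $|n\rangle\otimes e$ and $-|{-n}\rangle\otimes|n|^{-1}D_0(n)e$ then lies in the kernel of $L_{\kappa,\rho}(H)$, where $D_0(n)=\langle n|D_0|n\rangle$. If $t=g$ and $H=g$ on all other sites, then $M=2g|n|$. Hence the localizer is singular at $\kappa=2g^2/M$ for every $\rho\geq|n|$.

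For the second threshold, fix $\eps>0$ and let $n_k=(k,0,\ldots,0)$. For each odd $k\geq1/\eps$, place a symmetric hopping $\frac1{2k}$ between $n_k$ and $-n_k$, and a symmetric hopping $\eps$ between $n_k$ and $n_{k+1}$ as well as between $-n_k$ and $-n_{k+1}$. Let $H=\eps$ on the remaining sites. Then $H=H^*$, $|H|\geq\frac\eps2$ and $M\leq1+\eps$. The localizer is singular for $\rho=k$ and $\kappa=\frac1{2k^2}$. Along this sequence $\kappa\to0$ and $\kappa\rho^2\geq\frac{M}{2(1+\eps)}$, so that the factor $\frac12$ in Theorem~\ref{theo-Mob} cannot be lowered.

\section{Fredholm properties}
\label{sec-Fredholm}

Let $\varphi$ be a cell map. Denote by $\chi_k$ the indicator function of $\{n:|\varphi(n)|\leq k\}$, and by $A^\circ$ the matrix obtained from $A$ by deleting all entries with $\varphi(n)=\varphi(m)$. Note that $[\chi_k,A]=[\chi_k,A^\circ]$. For $q\in\RM^d$, set $U_q=e^{\imath q\cdot\varphi(X)}$.

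\begin{lemma}
\label{lem-Cells}
For $A\in\Mm_\varphi$ one has $\|U_qAU_q^*-A\|\leq|q|\,\|A\|_\varphi$ and $\|A^\circ\|\leq\pi\sqrt d\,\|A\|_\varphi$. Each row and column of $A$ lies in $\ell^2$ and depends continuously on $A\in\Mm_\varphi$.
\end{lemma}

\noindent{\bf Proof.} The Clifford relations give $[q\cdot\varphi(X),A]=\frac12\{\sum_jq_j\Gamma_j,[D^\varphi,A]\}$, which has norm at most $|q|\,\|A\|_\varphi$. Integrating the derivative of $t\mapsto U_{tq}AU_{tq}^*$ entrywise proves the first bound. As $\varphi$ is integer-valued, $A^\circ$ is the average of $A-U_qAU_q^*$ over $q\in[-\pi,\pi]^d$, which proves the second. Finally, each row and column of $A-A^\circ$ is supported in one cell.
\qed

A curve in the resolvent set is a mobility gap with $\varphi=\id$, because $[D,R(z)]=R(z)[D,H]R(z)$. For the remainder of this section, $\gamma$ is an arbitrary mobility gap. Triple products will only be rebracketed when the middle factor is a bounded operator, which is legitimate for square-summable rows and columns. For instance, expanding $R(w)((z-H)-(w-H))R(z)$ shows
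\begin{equation}
\label{eq-Res}
(z-w)\,R(w)R(z)\;=\;R(w)-R(z)\;,\qquad z,w\in\gamma\;.
\end{equation}
For $w$ outside and inside of $\gamma$ respectively, let us introduce
$$
R_-(w)\;=\;\oint_\gamma\frac{dz}{2\pi\imath}\,\frac{R(z)}{w-z}\;,
\qquad
R_+(w)\;=\;\oint_\gamma\frac{dz}{2\pi\imath}\,\frac{R(z)}{z-w}\;.
$$

\begin{lemma}
\label{lem-Riesz}
The functions $R_\pm$ extend continuously to $\gamma$ with values in $\Mm_\varphi$, and $wR_-(w)\to P$ as $w\to\infty$. One has $P^2=P$ and $HP=PH\in\Mm_\varphi$. On the closed domains,
$$
R_-(w)P=R_-(w)\,,\quad R_+(w)P=0\,,\quad (w-H)R_-(w)=P\,,\quad(w-H)R_+(w)=\one-P\,,
$$
and the same holds with the factors in the opposite order.
\end{lemma}

\noindent{\bf Proof.} By the Plemelj theorem \cite{Mus}, the Cauchy integral of a H\"older continuous function extends continuously to a smooth curve from either side. Its proof holds verbatim for Banach space valued functions, and it is applied here to the entries of $R$ and to $[D^\varphi,R]$. For $w\in\gamma$, the formula for the exterior boundary value and \eqref{eq-Res} give
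$$
R_-(w)\;=\;\oint_\gamma\frac{dz}{2\pi\imath}\,\frac{R(z)-R(w)}{w-z}\;=\;R(w)P\;=\;PR(w)\;.
$$
Integrals and products can be interchanged by Lemma~\ref{lem-Cells}. Hence multiplying any of the integrals defining $P$, $R_-$ and $R_+$ by $P$, from either side, amounts to replacing $R(z)$ by $R_-(z)$ in the integrand. Now $R_-$ is analytic outside of $\gamma$ with $R_-(w)=P/w+O(|w|^{-2})$. Cauchy's formula for the exterior domain therefore evaluates the three new integrals as $P$, $R_-(w)$ and $0$. The remaining claims follow by inserting $HR(z)=R(z)H=zR(z)-\one$ into the integrals. All identities extend to $\gamma$ by continuity.
\qed

\begin{lemma}
\label{lem-Q}
One has $QP=P$, $PQ=Q$ and $Q\in\Mm_\varphi$. Let $P'$ be an idempotent in $\Mm_{\varphi'}$ for some cell map $\varphi'$, with associated projection $Q'$. If $P'-P$ is bounded, then $\|Q'-Q\|\leq2\|P'-P\|$. If it is compact, so is $Q'-Q$.
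\end{lemma}

\noindent{\bf Proof.} The identity $QP=P$ holds by definition. The rows of $\one-P$ lie in $\ell^2$ and annihilate the columns of $P$, hence all of $\Ran(Q)$. This shows $PQ=Q$. Next suppose that both $\psi$ and $P\psi$ lie in $\Hh$. Then $P\chi_k\psi=\chi_kP\psi-[\chi_k,P^\circ]\psi$ converges to $P\psi$, so that $P\psi\in\Ran(Q)$.

Let $E=P'-P$ be bounded and $\psi\in\Ran(Q')$. Then $P\psi=\psi-E\psi$ lies in $\Hh$, and therefore in $\Ran(Q)$. Thus $(\one-Q)Q'=(\one-Q)EQ'$, and by symmetry $(\one-Q')Q=-(\one-Q')EQ$. As $Q'-Q=(\one-Q)Q'-Q(\one-Q')$, the last two claims follow. The choice $P'=U_qPU_q^*$ gives $\|U_qQU_q^*-Q\|\leq2|q|\,\|P\|_\varphi$. Differentiating the entries at $q=0$ shows that all $[\varphi_j(X),Q]$ are bounded.
\qed

In particular, $Q$ preserves the domain of $D^\varphi$. The operator
$$
\widetilde D\;=\;QD^\varphi Q+(\one-Q)D^\varphi(\one-Q)\;=\;D^\varphi-[[D^\varphi,Q],Q]
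$$
is a bounded selfadjoint perturbation of $D^\varphi$, so it has compact resolvent. It is off-diagonal and commutes with $Q$. Let $T$ be the restriction of its lower left entry to $\Ran(Q)$. In the gapped selfadjoint case, this compression is also used in \cite{Kaa}.

\begin{proposition}
\label{prop-Fred}
The commutator $[F_0,Q]$ is compact and $\Ind_\gamma(H)=\Ind(T)$. If $\gamma$ lies in the resolvent set, this equals $\Ind(PF_0P^*|_{\Ran(P)})$. If $H'$ differs from $H$ in finitely many entries and also has $\gamma$ as a mobility gap, then $\Ind_\gamma(H')=\Ind_\gamma(H)$.
\end{proposition}

\noindent{\bf Proof.} Consider
$$
h(t)\;=\;\frac{t}{\sqrt{1+t^2}}\;=\;\frac1\pi\int_0^\infty d\lambda\,\sum_\pm\big(t\pm\imath\sqrt{1+\lambda^2}\big)^{-1}\;.
$$
The differences of the corresponding resolvents of $\widetilde D$ and $D^\varphi$ are compact with norm $O((1+\lambda^2)^{-1})$. Hence $h(\widetilde D)-h(D^\varphi)$ is compact. So is the multiplication operator $h(D^\varphi)-{\rm sgn}(D)$, since $\varphi(n)=n+o(|n|)$. Thus $F_0$ is a compact perturbation of the lower left entry of $h(\widetilde D)$. This entry commutes with $Q$, and on $\Ran(Q)$ it has the same kernel and cokernel as $T$. This proves the first claim.

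In the gapped case $P$ and $[D,P]$ are bounded, and the same integral shows that $[F_0,P]$ is compact. Then $PF_0P^*-QF_0Q\,PP^*$ is compact, and $PP^*\geq Q$ is invertible on $\Ran(P)$. This proves the second claim. For the third, $R'(z)-R(z)=R(z)(H'-H)R'(z)$ is a norm-continuous family of finite rank operators. Hence $P'-P$ is compact, and so is $Q'-Q$ by Lemma~\ref{lem-Q}.
\qed

\section{Invertibility of the spectral localizer}
\label{sec-Invert}

It is convenient to allow for soft boundaries and for deformed positions. A {\it $\rho$-cutoff} is a finitely supported function $\chi:\ZM^d\to[0,1]$ which equals $1$ on $B_\rho$. An example is the indicator function $\pi_\rho$ of $B_\rho$. For a matrix $A$ and $x:\ZM^d\to\RM^d$, set
$$
L^x_{\kappa,\chi}(A)\;=\;\kappa D^x+\chi K_A\chi\;,\qquad K_A\;=\;(-A)\oplus A^*\;.
$$
This operator will be called invertible if it is injective on finitely supported vectors. Its restriction to any finite set containing the support of $\chi$ is then an invertible matrix. The restriction of $L^{\id}_{\kappa,\pi_\rho}(A)$ to $B_\rho$ is $L_{\kappa,\rho}(A)$. For a finitely supported unit vector $\psi=(u,v)$, the mixed terms in $\|L^x_{\kappa,\chi}(A)\psi\|^2$ add up to $-2\kappa\,\Re e\langle\chi v,[D^x_0,A]\chi u\rangle$. Therefore
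\begin{equation}
\label{eq-Square}
\|L^x_{\kappa,\chi}(A)\psi\|^2\;\geq\;\kappa^2\|D^x\psi\|^2+\|\chi K_A\chi\psi\|^2-\kappa\,\|A\|_x\;.
\end{equation}
As in \cite{LS2,CKS}, the following tapering estimate will be used. If $h\in C^1(\RM)$ has compact support, then
\begin{equation}
\label{eq-Taper}
\|[h(D^x/\rho),A]\|\;\leq\;\frac{\|\widehat{h'}\|_{L^1}}{2\pi\rho}\,\|A\|_x\;,
\qquad\widehat{h'}(s)=\int dt\,e^{-\imath st}\,h'(t)\;.
\end{equation}
It follows from Fourier inversion and $\|[e^{\imath sD^x},A]\|\leq|s|\,\|A\|_x$. Compressing to finite sets shows that $A$ need not be bounded. Let us begin with the case of a spectral gap.

\begin{proposition}
\label{prop-Gap}
Let $A$ be bounded with $\|A^{-1}\|\leq g^{-1}$ and $\|[D,A]\|\leq M$, and suppose that \eqref{eq-Hyp} holds. Then $\|L^\id_{\kappa,\chi}(A)\psi\|\geq b-\frac{\kappa M}{2b}$ for every $\rho$-cutoff $\chi$ and every finitely supported unit vector $\psi$.
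\end{proposition}

\noindent{\bf Proof.} Let $h(t)=(1-t^2)_+^2$. The Cauchy--Schwarz inequality with the weight $\lambda^2+s^2$, optimized over $\lambda$, gives
$$
\tfrac1{2\pi}\,\|\widehat{h'}\|_{L^1}\;\leq\;\big(\|h'\|_{L^2}\|h''\|_{L^2}\big)^{\frac12}\;=\;\big(\tfrac{256}{105}\cdot\tfrac{128}{5}\big)^{\frac14}\;<\;3\;.
$$
The scalar multiplication operator $f=h(D/\rho)$ satisfies $f\chi=f$. By \eqref{eq-Taper}, and by Jensen's inequality for $\langle\psi,f\psi\rangle\leq\|f\psi\|$,
$$
\|\chi K_A\chi\psi\|\;\geq\;\|fK_A\chi\psi\|\;\geq\;g\,\|f\psi\|-\frac{3M}\rho\;\geq\;g\Big(1-\frac{\|D\psi\|^2}{\rho^2}\Big)_+^2-\frac{3M}{\rho}\;.
$$
If $\kappa\|D\psi\|\leq b$, the right-hand side is at least $b$. In any case, the larger of the two numbers $\kappa\|D\psi\|$ and $\|\chi K_A\chi\psi\|$, say $m$, satisfies $m\geq b$.

Let $\sigma=\|L^\id_{\kappa,\chi}(A)\psi\|$. There is nothing to prove if $\sigma\geq m$. Otherwise, the smaller of the two numbers is at least $m-\sigma>0$ by the triangle inequality. Then \eqref{eq-Square} gives $\sigma^2\geq m^2+(m-\sigma)^2-\kappa M$. This means $\sigma\geq m-\frac{\kappa M}{2m}$, which is increasing in $m$.
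\qed

Without a gap, a different argument is needed. By \eqref{eq-Square}, a vector in the kernel has a definite part of its weight away from the boundary. This will be ruled out by trading the commutator with $A$ for the commutator with its inverse. The size of the inverse matters only near the origin.

\begin{proposition}
\label{prop-NoGap}
For $0<\eps\leq\frac1{10}$ and $a\geq1$ there is an $r_0=r_0(\eps,a)\geq1$ with the following property. Let $r\geq r_0$ and let $\varphi$ be a cell map with
\begin{equation}
\label{eq-Phi}
|\varphi(n)-n|\;\leq\;\eps\,\max\{|n|,r\}\;,\qquad n\in\ZM^d\;.
\end{equation}
Let $x$ be a convex combination of $\varphi$ and $\id$, let $\chi$ be a $\rho$-cutoff, and let $A,G\in\Mm_\varphi$ satisfy $AG=GA=\one$. Suppose that $\|G\|_\varphi$, $\|A\|_x$ and $\|(\one-\chi)K_A\chi\|$ are at most $a$, and let $\beta\geq\max\{1,\|\pi_rG\|,\|G\pi_r\|\}$. Then $L^x_{\kappa,\chi}(A)$ is invertible provided that
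\begin{equation}
\label{eq-Cond}
3\kappa r\beta\;\leq\;1\;,\qquad\rho\;\geq\;2r\;,\qquad2(1-5\eps)^2\kappa\rho^2\;\geq\;\|A\|_x\;.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} In this proof, $C$ denotes constants depending only on $\eps$ and $a$. Choose a smooth even $h:\RM\to[0,1]$ with $h(t)=1$ for $|t|\leq1-2\eps$ and $h(t)=0$ for $|t|\geq1-\eps$. Then $f=h(D^\varphi/\rho)$ is the multiplication by $h(|\varphi(n)|/\rho)$. By \eqref{eq-Phi}, it vanishes outside of $B_\rho$ and equals $1$ on $B_{(1-3\eps)\rho}\supset B_r$. In particular, $f\chi=f$. Applying \eqref{eq-Taper} to $h(t)$ and to $th(t)$ gives
\begin{equation}
\label{eq-Comm}
\|[f,G]\|\;\leq\;\frac C\rho\;,\qquad\|[fD_0^\varphi,G]\|\;\leq\;C\;.
\end{equation}
Also note that \eqref{eq-Phi} implies $|x(n)|\geq(1-\eps)|n|$ and $|x(n)-\varphi(n)|\leq\frac19|x(n)|$ outside of $B_r$, while $|x(n)-\varphi(n)|\leq r$ on $B_r$.

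Suppose now that $\psi=(u,v)$ is a finitely supported unit vector in the kernel. Then $\kappa\|D^x\psi\|=\|\chi K_A\chi\psi\|$, so that \eqref{eq-Square} implies
$$
\|D^x\psi\|^2\;\leq\;\frac{\|A\|_x}{2\kappa}\;\leq\;(1-5\eps)^2\rho^2\;.
$$
Wherever $f\neq1$ one has $|x|\geq(1-4\eps)\rho$. Hence $\|(\one-f)\psi\|\leq\frac{1-5\eps}{1-4\eps}$ and
\begin{equation}
\label{eq-Lower}
\|f\psi\|\;\geq\;\eps\;.
\end{equation}

Let us derive an upper bound on the same quantity. Set $\xi=A\chi u$ and $\eta=A^*\chi v$, so that $G\xi=\chi u$ and $G^*\eta=\chi v$ entrywise. As $\kappa\leq1$, both $\|\xi\|$ and $\|\eta\|$ are bounded by
$$
\|K_A\chi\psi\|\;\leq\;\kappa\|D^x\psi\|+\|(\one-\chi)K_A\chi\|\;\leq\;2a\;.
$$
Multiplying the kernel equations by $f$ gives $f\xi=\kappa(D^x_0)^*fv$ and $f\eta=-\kappa D^x_0fu$. Therefore $y=(\|f\xi\|^2+\|f\eta\|^2)^{\frac12}$ satisfies $y=\kappa\|D^xf\psi\|$ and
\begin{align}
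\frac{y^2}{\kappa}
&\;=\;\langle(D^x_0)^*fv,f\xi\rangle-\langle f\eta,D^x_0fu\rangle\nonumber\\
&\;=\;-\langle\eta,[f^2D_0^\varphi,G]\xi\rangle+\langle(D_0^{x-\varphi})^*fv,f\xi\rangle-\langle f\eta,D_0^{x-\varphi}fu\rangle\;.
\label{eq-Virial}
\end{align}
In the second line, $D^x_0=D_0^\varphi+D_0^{x-\varphi}$ was inserted, and $fu=fG\xi$, $fv=fG^*\eta$ were used in the terms with $D^\varphi_0$. No domain question arises because $f$ has finite support. The identity
$$
[f^2D_0^\varphi,G]\;=\;f\,[fD_0^\varphi,G]+[fD_0^\varphi,G]\,f-f\,[D_0^\varphi,G]\,f
$$
and \eqref{eq-Comm} bound the first term in \eqref{eq-Virial} by $Cy$. The other two together are at most $y(\frac{y}{9\kappa}+r\|\pi_r\psi\|)$. Furthermore $\pi_ru=\pi_rGf\xi+\pi_r[f,G]\xi$, and similarly for $v$, so that
$$
\|\pi_r\psi\|\;\leq\;\beta y+\frac C\rho\;.
$$
Altogether $y\leq C\kappa+\frac19y+\kappa r\beta y+C\kappa\frac r\rho$. By \eqref{eq-Cond} this gives $y\leq C\kappa$, and thus
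$$
\|f\psi\|\;\leq\;\|\pi_r\psi\|+\frac2r\,\|D^xf\psi\|\;\leq\;C\kappa\beta+\frac C\rho+\frac Cr\;\leq\;\frac Cr\;.
$$
This contradicts \eqref{eq-Lower} if $r_0>C/\eps$.
\qed

\section{Constancy of the winding number}
\label{sec-Const}

For a loop of invertible operators $L^x_{\kappa,\chi}(A_\theta)$, the determinant is taken on any finite set containing the support of $\chi$. Enlarging this set multiplies it by a non-zero constant and does not affect the winding number. As the $\rho$-cutoffs form a convex set, changing the volume is now a continuous deformation.

\vspace{.2cm}

Call a family $A_\sigma$ over a compact parameter space {\it admissible} if it has two-sided inverses $G_\sigma$ and both families are continuous in $\Mm_\varphi$. Proposition~\ref{prop-NoGap} applies uniformly to such a family, with $x=\varphi$, $\chi=\chi_k$ and $\eps=\frac1{10}$. Indeed, $\|(\one-\chi_k)K_A\chi_k\|\leq\|A^\circ\|$, so that Lemma~\ref{lem-Cells} provides uniform values of $a$ and, once $r$ is chosen, of $\beta$. Moreover, for any given $\rho$ the function $\chi_k$ is a $\rho$-cutoff if $k$ is large. For an admissible loop, the number
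$$
W^\varphi(A)\;=\;\Wind\big(\theta\mapsto\det L^\varphi_{\kappa,\chi_k}(A_\theta)\big)
$$
is therefore defined for small $\kappa$ and $k\geq k_0(\kappa)$, and is independent of both. It is invariant under admissible homotopies, is additive under direct sums, and vanishes on constant loops.

\vspace{.2cm}

Now let $\gamma$ be a mobility gap and $c>\frac M2$. Choose $\eps\leq\frac1{10}$ with $2(1-5\eps)^2c\geq M$. Let $a\geq1$ be a bound on $M$, $\|H\|_\varphi$, $\|H-z\|$ and $\|R(z)\|_\varphi$ for $z\in\gamma$. Then choose $r\geq r_0(\eps,a)$ such that \eqref{eq-Phi} holds, and set
\begin{equation}
\label{eq-Kappa0}
\beta\;=\;\max_{z\in\gamma}\,\max\big\{1,\|\pi_rR(z)\|,\|R(z)\pi_r\|\big\}\;,
\qquad
\kappa_0\;=\;\min\Big\{\frac1{3r\beta}\,,\,\frac{c}{4r^2}\Big\}\;.
\end{equation}

\begin{proposition}
\label{prop-Const}
If \eqref{eq-Range} holds with this $\kappa_0$, then $L_{\kappa,\rho}(H-z)$ is invertible on $\gamma$ and
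\begin{equation}
\label{eq-Const}
W_{\kappa,\rho}(H,\gamma)\;=\;W^\varphi(z\in\gamma\mapsto H-z)\;.
\end{equation}
The same holds with $\varphi=\id$ under the hypotheses of Theorem~\ref{theo-Gap}.
\end{proposition}

\noindent{\bf Proof.} The conditions \eqref{eq-Cond} hold for $A=H-z$ and $x=\id$. Hence $L^\id_{\kappa,\chi}(H-z)$ is invertible for all $\rho$-cutoffs $\chi$, and its winding number does not depend on $\chi$. Given $\kappa'\leq\kappa$, take $\chi=\chi_k$ with $k$ so large that this is a $\rho'$-cutoff for some $\rho'\geq\rho$ with $\kappa'\rho'^2\geq2a$. All convex combinations $x$ of $\id$ and $\varphi$ satisfy $\|H\|_x\leq a$. Therefore \eqref{eq-Cond}, with $\rho'$ in place of $\rho$, remains valid while $\kappa$ is lowered to $\kappa'$ and $x$ is moved from $\id$ to $\varphi$. This proves \eqref{eq-Const}.

In the setting of Theorem~\ref{theo-Gap}, one argues in the same way with Proposition~\ref{prop-Gap}. As \eqref{eq-Hyp} forces $b<g$, it holds with the same $b$ on all of $[\kappa',\kappa]$ once $\rho$ is replaced by a large $\rho'$.
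\qed

\section{Homotopy arguments}
\label{sec-Homotopy}

By Propositions~\ref{prop-Fred}, \ref{prop-Gap} and \ref{prop-Const} and Appendix~\ref{sec-Winding}, Theorems~\ref{theo-Gap} and \ref{theo-Mob} are proved once the right-hand side of \eqref{eq-Const} is identified with $\Ind(T)$. The loop is first reduced to a projection loop, as in the proof of Bott periodicity by Atiyah and Bott \cite{AB}. Since $\Mm_\varphi$ is not an algebra, the homotopies and their inverses have to be linear combinations of matrices already known to lie in $\Mm_\varphi$.

\vspace{.2cm}

Multiplication by a phase deforms $H-z$ into $z-H$. Fix $z_0$ inside of $\gamma$. For $z\in\gamma$, for $z'$ in the closed exterior including $\infty$, and for $z''$ in the closed interior, consider
$$
\frac{z-z_0}{z'-z_0}\,(z'-H)P+(z''-H)(\one-P)\;,
\qquad
\frac{z'-z_0}{z-z_0}\,R_-(z')+R_+(z'')\;.
$$
By Lemma~\ref{lem-Riesz}, these matrices are continuous in $\Mm_\varphi$ and inverse to each other. For example, one of the mixed products is a multiple of $P(z'-H)R_+(z'')=P((z'-z'')R_+(z'')+\one-P)=0$. For $z'=z''=z$ the first matrix is $z-H$. Both closed domains are topological discs, so the loops $z'=z$ and $z''=z$ can be contracted to $\infty$ and $z_0$. Deforming also $z-z_0$ to $e^{\imath\theta}$ in $\CM\setminus\{0\}$, one arrives at the loop $e^{\imath\theta}P+B$ with $B=(z_0-H)(\one-P)$.

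The matrix $B$ is removed by doubling $L$. Set $B'=R_+(z_0)$, so that $BB'=B'B=\one-P$, and both $B$ and $B'$ are annihilated by $P$ from either side. For $t\in[0,\frac\pi2]$, the matrices
$$
\begin{pmatrix}e^{\imath\theta}P+\cos(t)B&\sin(t)(\one-P)\\-\sin(t)(\one-P)&P+\cos(t)B'\end{pmatrix}\;,
\qquad
\begin{pmatrix}e^{-\imath\theta}P+\cos(t)B'&-\sin(t)(\one-P)\\ \sin(t)(\one-P)&P+\cos(t)B\end{pmatrix}
$$
are inverse to each other. At $t=0$, the first is the direct sum of the given loop and a constant one. At $t=\frac\pi2$ it does not involve $B$ and $B'$, so that one can return to $t=0$ with both replaced by $\one-P$. This leaves the loop $e^{\imath\theta}P+\one-P$. Finally, $(1-t)P+tQ$ is a path of idempotents in $\Mm_\varphi$ by Lemma~\ref{lem-Q}. In conclusion,
$$
W^\varphi(z\mapsto H-z)\;=\;W^\varphi(\theta\mapsto A_\theta)\;,\qquad A_\theta\;=\;e^{\imath\theta}Q+\one-Q\;.
$$

\vspace{.1cm}

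The last winding number is computed in infinite volume. Let us recall that a norm-continuous loop of invertibles $\one+C_\theta$ with compact $C_\theta$ has a homotopy invariant winding number \cite{Pal}. It is the eventual value of $\Wind(\det(\one+\Pi_kC_\theta\Pi_k))$ for any sequence of finite rank orthogonal projections $\Pi_k$ converging strongly to $\one$. Set $D_t=(1-t)D^\varphi+t\widetilde D$ for $t\in[0,1]$, and consider
\begin{equation}
\label{eq-Loop}
(\kappa D_t+K_{A_\theta})(\kappa D_t+\imath)^{-1}\;=\;\one+(K_{A_\theta}-\imath)(\kappa D_t+\imath)^{-1}\;.
\end{equation}
The operator $A_\theta$ is unitary and $\|[D_t,A_\theta]\|\leq2\|Q\|_\varphi$. The computation leading to \eqref{eq-Square} thus gives $\|(\kappa D_t+K_{A_\theta})\psi\|^2\geq(1-2\kappa\|Q\|_\varphi)\|\psi\|^2$ on the domain of $D^\varphi$. For small $\kappa$, the operators \eqref{eq-Loop} are hence injective compact perturbations of $\one$, and therefore invertible. Their winding number is independent of $t$. Let $\Pi_k$ be the spectral projection of $D_t$ on $[-k,k]$. As it commutes with $(\kappa D_t+\imath)^{-1}$, this winding number is that of the determinant of the compression of $\kappa D_t+K_{A_\theta}$ to $\Ran(\Pi_k)$, for large $k$.

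For $t=0$ this is $W^\varphi(A)$. For $t=1$ the compression commutes with $Q$ and is independent of $\theta$ on $\Ran(\one-Q)$. On $\Ran(Q)$, each non-zero singular value $\lambda\leq k$ of $T$ contributes the constant factor
$$
\det\begin{pmatrix}-e^{\imath\theta}&\kappa\lambda\\ \kappa\lambda&e^{-\imath\theta}\end{pmatrix}\;=\;-1-\kappa^2\lambda^2\;.
$$
Each dimension of $\Ker(T)$ contributes $-e^{\imath\theta}$, and each dimension of $\Ker(T^*)$ contributes $e^{-\imath\theta}$. The winding number is thus $\Ind(T)$. This completes the proofs of Theorems~\ref{theo-Gap} and \ref{theo-Mob}.

\section{Random Hamiltonians with a mobility gap}
\label{sec-Random}

This section proves Theorem~\ref{theo-Random} and Proposition~\ref{prop-Impurity}. In the proof of the theorem, constants are deterministic and depend only on $d$, $L$, $\gamma$, the ranges and norm bounds, and the constants in its statement. The cell map is constructed by the following first passage percolation estimate, which is a variant of the Peierls argument.

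\begin{lemma}
\label{lem-Perc}
For $\nu>0$ there are $p_0,\alpha>0$ and an integer $J$ with the following property. Suppose that each cube $\Lambda_\ell(n)$ is declared bad with probability at most $p_0e^{-\nu\ell}$, and that these events are independent for pairwise disjoint cubes. Then almost surely there is a cell map $\varphi$ which is constant on every bad cube and satisfies
$$
|\varphi(n)-\varphi(m)|_\infty\;\leq\;J\,|n-m|_\infty\;,\qquad\EM\,e^{\alpha|\varphi(n)-n|_\infty}\;\leq\;2\;.
$$
\end{lemma}

\noindent{\bf Proof.} Set $\alpha=\frac\nu{12}$ and take $J\geq1+\frac1\alpha$. Consider finite paths in $\ZM^d$ for which a step of length $1$ in the maximum norm costs $1$, while a jump within a bad cube is free. Let $\delta(n,m)$ be the least cost of a path from $n$ to $m$, and define
$$
\varphi_j(n)\;=\;\inf_m\big(m_j+J\delta(n,m)\big)\;,
\qquad
Y(n)\;=\;\sup_m\big(|n-m|_\infty-J\delta(n,m)\big)\;.
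$$
Then $n_j-Y(n)\leq\varphi_j(n)\leq n_j$. If $Y$ is finite, then $\varphi$ is integer-valued and $|\varphi(n)-\varphi(m)|_\infty\leq J\delta(n,m)$. It therefore suffices to show $\EM\,e^{\alpha Y(n)}\leq2$, since the Borel--Cantelli lemma then gives $Y(n)=O(\log|n|)$.

Take a cheapest path from $n$ to $m$. Going through the bad cubes it uses in order of decreasing size, select each one that is disjoint from those selected before. Every jump then takes place within the enlargement $\Lambda_{3\ell}(n')$ of a selected cube $\Lambda_\ell(n')$. If an enlarged cube is used twice, the two jumps and the part between them can be replaced by a single jump. One thus obtains a sequence of pairwise disjoint bad cubes $\Lambda_{\ell_i}(n_i)$, $i=1,\ldots,k$, possibly empty, with
$$
|n-m|_\infty\;\leq\;\delta(n,m)+\sum_i6\ell_i\;,\qquad\delta(n,m)\;\geq\;\sum_is_i\;.
$$
Here $s_i=(|n_i-n_{i-1}|_\infty-3\ell_i-3\ell_{i-1})_+$ with $n_0=n$ and $\ell_0=0$. Hence $e^{\alpha Y(n)}$ is bounded by the sum of $\prod_ie^{\nu\ell_i/2-s_i}$ over all sequences of pairwise disjoint bad cubes. A given sequence of disjoint cubes is bad with probability at most $\prod_ip_0e^{-\nu\ell_i}$. Moreover, $\sum_{n_i}e^{-s_i}\leq C(1+\ell_i)^d(1+\ell_{i-1})^d$. Therefore
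$$
\EM\,e^{\alpha Y(n)}\;\leq\;\sum_{k\geq0}\Big(Cp_0\sum_{\ell\geq1}(1+\ell)^{2d}e^{-\nu\ell/2}\Big)^k\;,
$$
which is at most $2$ for small $p_0$.
\qed

\noindent{\bf Proof} of Theorem~\ref{theo-Random}. Let us first construct $R(z)$ row by row. Fix $n$, and abbreviate $\one_\ell$, $H^\ell$ and $R^\ell$ for the objects associated with $\Lambda_\ell(n)$. Set $\Delta_1=\langle n|R^1\one_1$ and, for $\ell\geq2$,
$$
\Delta_\ell\;=\;\langle n|\big(R^\ell\one_\ell-R^{\ell-1}\one_{\ell-1}\big)
\;=\;\langle n|R^\ell\big(\one_\ell-\one_{\ell-1}+(H^\ell-H^{\ell-1})R^{\ell-1}\one_{\ell-1}\big)\;.
$$
Further let $S_\ell=1+\sup_\gamma\|R^\ell\|+\sup_\gamma\|R^{\ell-1}\|$, with $R^0=0$. Then $\EM S_\ell^\tau$ grows at most polynomially. The last expression for $\Delta_\ell$ only involves entries $R^\ell_{nm}$ with $m\in\Lambda_\ell(n)$ at bounded distance from the boundary. Hence \eqref{eq-Loc} and the Cauchy--Schwarz inequality give
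$$
\EM\,\|\Delta_\ell(z)\|^{\tau/2}\;\leq\;Ce^{-\mu\ell/3}\;,\qquad z\in\gamma\;.
$$
By the resolvent identity, $\Delta_\ell$ has Lipschitz constant at most $S_\ell^2$ on $\gamma$. Using $k$ equally spaced points of $\gamma$, one finds
$$
\EM\,\sup_\gamma\|\Delta_\ell\|^{\tau/2}\;\leq\;Ck\,e^{-\mu\ell/3}+Ck^{-\tau/2}\,\EM S_\ell^\tau\;,
$$
which is exponentially small for $k=\lceil e^{\mu\ell/6}\rceil$. The H\"older seminorm of $\Delta_\ell$ with exponent $\frac12$ is at most $(2\sup_\gamma\|\Delta_\ell\|)^{\frac12}S_\ell$. Another application of the Cauchy--Schwarz inequality thus yields a $\nu>0$ with
\begin{equation}
\label{eq-Delta}
\EM\,\|\Delta_\ell\|_{C^{1/2}(\gamma)}^{\tau/2}\;\leq\;Ce^{-2\nu\ell}\;.
\end{equation}
Almost surely $\sum_\ell\Delta_\ell$ converges in $C^{1/2}(\gamma,\ell^2)$, and this defines the row $n$ of $R(z)$. For fixed $m$ and large $\ell$ one has $\one_\ell(z-H)|m\rangle=(z-H^\ell)|m\rangle$, whence $R(z)(z-H)=\one$. The same construction with columns gives a right inverse $R'(z)$, and $R=R(z-H)R'=R'$.

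Declare $\Lambda_\ell(n)$ to be bad if $\|\Delta_\ell\|_{C^{1/2}(\gamma)}>\lambda e^{-\nu\ell}$. This event depends only on the potential in the cube. By \eqref{eq-Delta} its probability is at most $C\lambda^{-\tau/2}e^{-\nu\ell}$, so that Lemma~\ref{lem-Perc} applies for a large constant $\lambda$. If $\varphi(n)\neq\varphi(m)$, then no cube $\Lambda_\ell(n)$ containing $m$ is bad. As $\Delta_\ell$ is supported in $\Lambda_\ell(n)$, it follows that
$$
\|R_{nm}\|_{C^{1/2}(\gamma)}\;\leq\;\sum_{\ell\geq|n-m|_\infty}\lambda e^{-\nu\ell}\;\leq\;Ce^{-\nu|n-m|_\infty}\;.
$$
The other entries do not contribute to $[D^\varphi,R(z)]$, and $\varphi$ is Lipschitz. The Schur test therefore bounds the $C^{1/2}$-norm of $z\mapsto[D^\varphi,R(z)]$, as well as $\|H\|_\varphi$, by a deterministic constant. Thus $\gamma$ is almost surely a mobility gap.

By \eqref{eq-Main}, the index is measurable. By Proposition~\ref{prop-Fred}, it is almost surely unchanged when finitely many $V_n$ are resampled. Kolmogorov's zero-one law now proves (i).

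For (ii), note that $\eps$, $a$ and $r_0$ in Section~\ref{sec-Const} can be chosen to be deterministic. One may assume that the given $\kappa_0$ is small. Then $r=\log^2(1/\kappa_0)$ satisfies $r\geq r_0$ and $4r^2\kappa_0\leq c$. By Lemma~\ref{lem-Perc} and a union bound, \eqref{eq-Phi} fails with probability at most $Ce^{-r/C}\leq C\kappa_0$. The number $\beta$ in \eqref{eq-Kappa0} is bounded by $1$ plus the sum of the maximal norms of the rows and columns of $R$ indexed by $B_r$. Hence \eqref{eq-Delta} and its analogue for columns give $\EM\beta^{\tau/2}\leq Cr^d$, and
$$
\PM(3\kappa_0r\beta>1)\;\leq\;Cr^d(\kappa_0r)^{\tau/2}\;\leq\;C\kappa_0^{\tau/4}\;.
$$
Outside of these two events, the given $\kappa_0$ is at most the one in \eqref{eq-Kappa0}. This proves (ii).

Claim (iii) follows by an argument of \cite{Sto}. Fix $\kappa$ and $\rho$ such that \eqref{eq-Main} holds with probability greater than $\frac23$ along the whole path. The sets of matrices on $B_\rho$ for which $W_{\kappa,\rho}$ is defined and takes a given value are open and pairwise disjoint. The probability of an open set is lower semicontinuous under weak convergence. Hence the value taken with probability greater than $\frac23$ is locally constant along the path.
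\qed

\noindent{\bf Proof} of Proposition~\ref{prop-Impurity}. The argument is the fractional moment method of \cite{AM,Aiz}. A planar density allows for the exponent $\frac32$, and an exponent above $1$ is what controls the supremum over a curve.

Let $i,j,k$ label pairs of a site and an orbital, and let $|i-j|$ be the distance of the sites. Write the law of the entries as $(1-q)\PM'+q\PM''$, where $\PM'$ is carried by $\{|v|\leq\frac g2\}$ and $q\PM''$ has a density bounded by $p$. The entries can then be realized as $v_i'+w_i$, where the $v'_i$ are i.i.d.\ with law $\PM'$. Conditionally on $V'={\rm diag}(v_i')$, the $w_i$ are independent, satisfy $|w_i|\leq2v_0$, and apart from an atom at $0$ have a density bounded by $p$. With $\|\cdot\|_{3/2}$ denoting the conditional $L^{3/2}$-norm,
$$
\eta\;=\;\sup_i\,\sup_{\zeta\in\CM}\,\Big\|\frac{w_i}{1-\zeta w_i}\Big\|_{3/2}\;\leq\;Cp^{2/3}\;.
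$$
Indeed, the quotient is bounded by $4v_0$ if $|\zeta|\leq\frac1{4v_0}$, and by $8v_0^2\,|\zeta^{-1}-w_i|^{-1}$ otherwise.

Fix $z\in\gamma$ and set $B=(z-H_0-\one_\Lambda V')^{-1}$. As $\|B\|\leq\frac2g$ and $H_0$ has finite range, conjugation by exponential weights and a Neumann series give the Combes--Thomas bound $|B_{ij}|\leq Ce^{-2\mu|i-j|}$ with uniform constants. For a finite set $I$ of labels, let $W={\rm diag}(w_i)_{i\in I}$ and $\Theta=W(\one-BW)^{-1}$. If $\Theta'$ is the corresponding matrix for $I\setminus\{i\}$, where $i\in I$, then the rank one perturbation formula reads
$$
\Theta_{ii}\;=\;\frac{w_i}{1-(B+B\Theta'B)_{ii}\,w_i}\;,
\qquad
\Theta_{ij}\;=\;\Theta_{ii}\sum_kB_{ik}\Theta'_{kj}\quad(j\neq i)\;.
$$
Inductively, all these matrices exist almost surely. Integrating over $w_i$ first gives $\|\Theta_{ii}\|_{3/2}\leq\eta$ and $\|\Theta_{ij}\|_{3/2}\leq\eta\sum_k|B_{ik}|\,\|\Theta'_{kj}\|_{3/2}$. Let $p$ be so small that $\eta\sum_k|B_{ik}|e^{\mu|i-k|}\leq1$ for all $i$. Induction on $|I|$ then shows $\|\Theta_{ij}\|_{3/2}\leq\eta e^{-\mu|i-j|}$. If $I$ consists of all labels over $\Lambda$, then $R^\Lambda(z)=B+B\Theta B$. After averaging over $V'$,
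$$
\EM\,|R^\Lambda(z)_{ij}|^{3/2}\;\leq\;Ce^{-\frac32\mu|i-j|}\;,\qquad\EM\,\|R^\Lambda(z)\|^{3/2}\;\leq\;C|\Lambda|^{3/2}\;.
$$
The function $z\mapsto\|R^\Lambda(z)\|^{-1}$, extended by $0$ to the spectrum, has Lipschitz constant $1$. If $\sup_\gamma\|R^\Lambda\|>s\geq1$, then $\|R^\Lambda\|>\frac s2$ at one of at most $Cs$ equally spaced points. Thus $\PM(\sup_\gamma\|R^\Lambda\|>s)\leq C|\Lambda|^{3/2}s^{-1/2}$, and \eqref{eq-Loc} holds with $\tau=\frac14$ and a smaller $\mu$.

All estimates are uniform for the laws $(1-tq)\PM'+tq\PM''$ with $t\in[0,1]$. By Theorem~\ref{theo-Random}(iii), the almost sure index is that of $H_0+V'$. Along $s\in[0,1]\mapsto H_0+sV'$ the curve $\gamma$ stays in the resolvent set, so that $Q$ varies norm-continuously. The index is therefore $\Ind_\gamma(H_0)$.
\qed

\appendix

\section{Formulas for the winding number}
\label{sec-Winding}

For lines and circles, the winding number reduces to counting eigenvalues. Let $2N_\rho$ be the size of the localizer and note that
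$$
L_{\kappa,\rho}(H-z)\;=\;L_{\kappa,\rho}(H)+\begin{pmatrix}z&0\\0&-\overline z\end{pmatrix}\;.
$$
The following is a closed-contour version of the Routh--Hurwitz formula in Appendix~A of \cite{CKS}.

\begin{proposition}
Let $\gamma$ be a half-plane contour with $S>\|H\|+\sqrt{\kappa M}$ on which $L_{\kappa,\rho}(H-z)$ is invertible. Then $L_{\kappa,\rho}(H)$ has no spectrum on $\imath\RM$, and $W_{\kappa,\rho}(H,\gamma)=\frac12\Sig(L_{\kappa,\rho}(H))$.
\end{proposition}

\noindent{\bf Proof.} For $|z|\geq S$, the bound \eqref{eq-Square} gives $|L_{\kappa,\rho}(H-z)|^2\geq(|z|-\|H\|)^2-\kappa M>0$. This implies the first claim, and allows one to deform $\gamma$ into the boundary of an arbitrarily large left half-disc. On the half-circle the determinant is $(-|z|^2)^{N_\rho}(1+O(|z|^{-1}))$, so that the change of its argument tends to $0$. On the axis it is the product of the factors $\lambda+\imath s$ over the eigenvalues $\lambda$ of $L_{\kappa,\rho}(H)$. As $s$ runs through $\RM$, the argument of such a factor changes by $\pi\,{\rm sgn}(\Re e(\lambda))$.
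\qed

On the unit circle, one substitutes $\overline z=z^{-1}$ and multiplies the second block row by $z$. By the argument principle, $W_{\kappa,\rho}(H,\gamma)+N_\rho$ is then the number of eigenvalues in the unit disc of the linear pencil
$$
z\begin{pmatrix}\one&0\\ \kappa D_0&H^*\end{pmatrix}-\begin{pmatrix}H&-\kappa D_0^*\\0&\one\end{pmatrix}\;,
$$
compressed to $B_\rho$ and counted with algebraic multiplicity.

\end{document}
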